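\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\hh}{\widehat h}
\newcommand{\vol}{\operatorname{vol}}
\title{Linear forms in many elliptic logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Using an interpolation estimate we obtain an explicit lower bound for linear forms in $n$ complex or $p$-adic elliptic logarithms. The constant is of size $n^{3n+o(n)}$, where the known ones are of size $n^{2n^2}$. For abelian varieties of dimension $g$ we obtain a constant of size $g^{2g+o(g)}$.

\section{Introduction.}

Let $K$ be a number field of degree $D$, embedded in a field $\Omega$ that is either $\CC$ or $\CC_p$. For $i=1,\dots,n$ let $E_i$ be an elliptic curve over $K$ with equation
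$$Y^2=4X^3-g_{2,i}X-g_{3,i},$$
and let $u_i\in\Omega$ be an elliptic logarithm, with respect to $dX/Y$, of a point $P_i\in E_i(K)$. We write $h$ for the absolute logarithmic height and $\hh(P)=\frac12\lim h(X(mP))/m^2$ for the canonical height. When $\Omega=\CC$ we put
$$a_i=\max\bigl(1,\ D\hh(P_i),\ |u_i|^2/\mathcal A_i\bigr),$$
where $\mathcal A_i$ is the area of a period parallelogram of $E_i$. When $\Omega=\CC_p$ we omit the third term, and we assume that $g_{2,i},g_{3,i}$ are integral in $\CC_p$ and that $|u_i|\le e^{-1}p^{-1/(p-1)}$. Finally we put
$$H=\max_i\ \max\bigl(1,\ h(1:g_{2,i}:g_{3,i}),\ \log(nDa_i)\bigr).$$

\begin{theorem}\label{ell}
Let $\beta_0,\dots,\beta_n\in K$ and let $b=h(1:\beta_0:\dots:\beta_n)$. If $\Lambda=\beta_0+\beta_1u_1+\dots+\beta_nu_n$ is not zero, then
$$\log|\Lambda|\ \ge\ -\bigl(4\cdot10^7\,n^3DH\bigr)^{n+1}\,D\,(b+3H)\,a_1\cdots a_n .$$
\end{theorem}

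There is no independence hypothesis, and the $u_i$ may be periods. Bounds of this kind are what one needs to find integral points by the elliptic logarithm method~\cite{GPZ,ST}. For $\Omega=\CC$ the bound in use is David's~\cite[Th\'eor\`eme 2.1]{Da}. It has essentially the same shape as ours, with the constant
$$2.9\cdot10^{6n+6}\,4^{2n^2}(n+1)^{2n^2+9n+12.3}$$
in place of $(4\cdot10^7n^3)^{n+1}$. For $n=2$ and $n=10$ his constant is about $10^{42}$ and $10^{502}$, while ours is about $10^{26}$ and $10^{117}$. David and Hirata-Kohno~\cite{DH} later made the dependence on $b$ linear. For $\Omega=\CC_p$ there is a bound of Hirata-Kohno, stated in~\cite{BS}, which is valid on a slightly larger disc and contains the factor $(n+1)^{2n(n+8)}p^{8n(n+1)}$. These constants are the origin of the factor $r^{2r^2}$ in the height bound of Bosser and Surroca~\cite{BS} for $S$-integral points on a curve of rank $r$.

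For ordinary logarithms, constants of size $n^{O(n)}$ have long been available~\cite{PW,BW}. Theorem~\ref{ell} shows that the same is true for elliptic logarithms. We do not reach a constant of size $c^n$, as Matveev~\cite{Mat} did for ordinary logarithms with rational coefficients. Nor do we include David's extra parameter for very small $u_i$.

The argument applies to any abelian variety $A$ over $K$ of dimension $g$, with a symmetric ample line bundle $L$. At each place $v$ the tangent space $t_A$ and its dual carry a norm $\|\cdot\|_v$. It comes from the Riemann form of $L$ if $v$ is archimedean, and from the N\'eron model over a field of semistable reduction if $v$ is finite. Let $d_v=[K_v:\QQ_v]/[K:\QQ]$ and let $h_F$ be the stable Faltings height. For $\beta\in K$ and a linear form $\ell$ on $t_A$ defined over $K$ we put
$$h(\beta,\ell)=\sum_vd_v\log\max(1,|\beta|_v,\|\ell\|_v),\qquad h(A,L)=h_F(A)+\tfrac12\log\frac{L^g}{g!}.$$
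A {\it logarithm} of $P\in A(K)$ is a vector $u\in t_A\otimes\Omega$ with $\exp u=P$. In the $p$-adic case we also require $\|u\|\le e^{-1}p^{-1/(p-1)}$.

\begin{theorem}\label{ab}
Let $u$ be a logarithm of $P\in A(K)$. Put $a=\max(1,D\hh_L(P),\|u\|^2)$ and $H=\max(1,h(A,L)/g,\log(gDa))$. If $\Lambda=\beta+\ell(u)$ is not zero, then
$$\log|\Lambda|\ \ge\ -\bigl(2\cdot10^7\,g^2DH\bigr)^{g+1}\,D\,\bigl(h(\beta,\ell)+4gH\bigr)\,a^g .$$
\end{theorem}

The closest earlier result is Gaudron's~\cite{Ga}. It assumes that $u$ is non-degenerate, and for one linear form its constant has the shape $g^{cg^2}$.

The proofs in \cite{Da,DH,Ga} end with a zero estimate. The loss in that estimate is compensated by taking more multiples of $P$, and their heights are paid for once in every dimension. We use an interpolation estimate instead, so that the loss is paid for only once. Interpolation estimates on algebraic groups go back to Masser~\cite{Mas}, and Fischler and Nakamaye~\cite{FN} derived them from Seshadri constants. Our sums of curves are in the spirit of Nakamaye~\cite{Na}. The scheme of weighted jets, an inequality for curves, Serre vanishing and truncated logarithms is taken from the recent ineffective work on irrationality exponents~\cite{OA,LJZ}, which builds on Laurent's interpolation determinants. The auxiliary additive group is due to Hirata-Kohno and the use of formal logarithms to G.~Chudnovsky; see~\cite{DH,Ga}. The choice of an extremal subgroup follows Philippon and Waldschmidt~\cite{PW}. The use of canonical metrics, with a degree that tends to infinity, follows Bost and Gaudron--R\'emond~\cite{GR}.

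Section 2 contains the interpolation estimate. It provides a non-zero determinant, which we estimate in section 3. In section 4 we remove the hypothesis on subgroups made in section 2 and prove Theorem~\ref{ab}. In section 5 we specialize to products of elliptic curves and prove Theorem~\ref{ell}.

\section{Interpolation.}

In this section we work over $\overline\QQ$. Here and in section 3 we allow $L$ to be a positive rational multiple of a symmetric ample line bundle. For an abelian subvariety $B\subset A$ of dimension $d$ we put $\chi(B)=(L^d\cdot B)/d!$, so that $\chi(0)=1$.

Let $G=\Ga\times A$ and let $X$ be the coordinate on $\Ga$. We view $\ell$ as an invariant differential and put $\eta=dX+\ell$. Fix a positive integer $w$. At any point of $G$ we have formal coordinates $z_1,\dots,z_g,y$, where the $z_i$ are local parameters on $A$ and $y$ is the primitive of $\eta$ that vanishes at the point. The monomial $z^\alpha y^m$ has {\it weight} $|\alpha|+wm$. The weight of a power series is the least weight of its monomials. The germs of weight at least $w$ form the ideal $(y)+\mathfrak m^w$, where $\mathfrak m$ is the maximal ideal. Its $i$-th power consists of the germs of weight at least $iw$.

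Let $Q\in G$ and suppose that the points $Q_j=jQ$ with $0\le j<N$ are distinct. On $Y=\mathbf P^1\times A$ let $\mathcal I$ be the ideal sheaf that equals $(y)+\mathfrak m^w$ at these points and is trivial elsewhere. For an irreducible curve $C\subset Y$, the pull-back of $\mathcal I$ to the normalization of $C$ defines a divisor of degree $w\mu(C)$, where
$$\mu(C)=\sum\min\bigl(\operatorname{ord}\mathfrak m,\ \tfrac1w\operatorname{ord}y\bigr).$$
The sum runs over the branches of $C$ at the points $Q_j$. On such a branch, a germ of weight at least $\theta$ vanishes to order at least $\theta$ times the corresponding term.

Let $\lambda>0$ be rational and let $\mathcal L=\lambda\,\mathcal O(1)+L$ on $Y$. A connected algebraic subgroup $U\ne0$ of $G$ has the form $B$ or $\Ga\times B$, and we put $\vol(U)=\chi(B)$ or $\lambda\chi(B)$ accordingly. We put $w_U=1$ if $\eta$ vanishes on $U$ and $w_U=w$ otherwise. Let $N_U$ be the number of cosets of $U$ that contain one of the $Q_j$.

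\begin{lemma}\label{curves}
Let $x>0$ and suppose that every connected algebraic subgroup $U\neq0$ satisfies
\begin{equation}\label{hyp}
w_U\vol(U)\ \ge\ \frac N{N_U}\,x^{\dim U}.
\end{equation}
Then $\mathcal L\cdot C\ge\frac x4\mu(C)$ for every irreducible curve $C\subset Y$.
\end{lemma}

\begin{proof}
Suppose that $\mu(C)>0$ and that $\varepsilon=(\mathcal L\cdot C)/\mu(C)$ is less than $x/4$. Translations by points of $G$ preserve weights and intersection numbers. Let $j_0$ be the least index with $Q_{j_0}\in C$, and put
$$C_1=(C\cap G)-Q_{j_0},\qquad \Gamma_1=\{Q_j-Q_{j_0}:Q_j\in C\}.$$
Let $C_i$ and $\Gamma_i$ be the sums of $i$ copies of these sets, with $C_0=\Gamma_0=\{0\}$. The closures of the $C_i$ are irreducible, and they increase strictly until they become equal to a connected subgroup $U$. Hence $C_d$ is dense in $U$, where $d=\dim U$. Put $\nu=N/N_U$. The points of $\Gamma_1$ have the form $iN_UQ$ with $0\le i<\nu$, so that $\#\Gamma_d\le(d+1)\nu$.

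Choose a basis of the invariant differentials on $U$, beginning with $\eta|_U$ if this is not zero. Give the first of the corresponding exponential coordinates weight $w_U$ and the others weight $1$, and do the same for the dual derivations. For large and divisible $k$, the sections of $k\mathcal L$ on the closure of $U$ form a space of dimension $\sim k^d\vol(U)$. Having weight at least $kdx/4$ at every point of $\Gamma_d$ imposes at most
$$(1+o(1))\,(d+1)\,\nu\,\frac{(kdx/4)^d}{d!\,w_U}$$
linear conditions. We have $d!\ge e(d/e)^d>(d+1)(d/4)^d$. Therefore (\ref{hyp}) shows that some section $s\ne0$ satisfies all these conditions.

We claim the following for $\gamma\in U$: if $s$ has weight at least $\theta$ at every point of $\gamma+\Gamma_1$, then it has weight at least $\theta-k\varepsilon$ at every point of $\gamma+C_1$. Indeed, let $\theta_0$ be the least weight of $s$ on $\gamma+C_1$. There is a monomial $\partial$ of weight $\theta_0$ in the invariant derivations such that $\partial s$, computed in a local trivialization of $kL$, does not vanish identically on $\gamma+C_1$. All derivatives of smaller weight do vanish there. By Leibniz's rule the restriction of $\partial s$ to the curve is therefore independent of the trivialization. Since $\partial$ does not increase the degree in $X$, we obtain a non-zero section of $k\mathcal L$ on the closure of $\gamma+C_1$. As $\partial s$ has weight at least $\theta-\theta_0$ at the points of $\gamma+\Gamma_1$, counting zeroes gives $(\theta-\theta_0)\mu(C)\le k\,\mathcal L\cdot C$. This is the claim.

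By induction on $i$, the section $s$ has weight at least $k(dx/4-i\varepsilon)$ on $C_i+\Gamma_{d-i}$. For $i=d$ this number is positive. So $s$ vanishes on the dense set $C_d$, a contradiction.
\end{proof}

Let $\tau>0$ be rational. Let $V_k=H^0(Y,k\mathcal L)$ be the space of polynomials in $X$ of degree at most $k\lambda$ with coefficients in $H^0(A,kL)$. Let $J_k$ be the direct sum of the stalks of $k\mathcal L$ at the points $Q_j$, each taken modulo the germs of weight at least $k\tau$.

\begin{proposition}\label{surj}
If (\ref{hyp}) holds for all $U$ with some $x>4\tau$, then $V_k\to J_k$ is surjective for all sufficiently large and divisible $k$.
\end{proposition}

\begin{proof}
Let $\phi$ be the blow-up of $\mathcal I$ and $Z$ its exceptional divisor. The class $\phi^*\mathcal L-\frac x{4w}Z$ is nef. For curves contracted by $\phi$ this holds because $-Z$ is relatively ample, and for the other curves it is Lemma~\ref{curves}. Since $\phi^*\mathcal L-\varepsilon Z$ is ample for small $\varepsilon>0$, the class $\phi^*\mathcal L-\frac\tau wZ$ is ample. Serre's vanishing theorem and \cite[Lemma 5.4.24]{Laz} now give $H^1(Y,k\mathcal L\otimes\mathcal I^{k\tau/w})=0$ for large and divisible $k$.
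\end{proof}

\section{The determinant.}

In this section $A$, $L$, $\ell$ and $Q=(\beta,P)$ are defined over a number field $F$, over which $A$ is semistable. The real numbers $a,D\ge1$ and the positive integers $S,R,w,t$ satisfy
$$D\hh_L(P)\le a,\qquad S\ge36g,\qquad w\ge R,\qquad t\ge600Sa .$$
We let $N$ be the minimum of $S$ and the order of $Q$, and we put $\tau=(g+2)t$ and $\lambda=t/R$.

\begin{proposition}\label{key}
Suppose that $V_k\to J_k$ is surjective for all large and divisible $k$. Let $\Sigma$ be a set of places of $F$ with $\sum_{v\in\Sigma}d_v\ge1/D$. Suppose that at every $v\in\Sigma$ the point $P$ has a logarithm $u_v\ne0$ with $\|u_v\|_v^2\le a$ and
\begin{equation}\label{small}
|\beta+\ell(u_v)|_v\ \le\ \begin{cases}e^{-Sw}/S&\text{if }N=S,\\ e^{-Sw}\|u_v\|_v&\text{if }N<S.\end{cases}
\end{equation}
Then
$$\frac S{10D}\ \le\ h(A,L)+\frac{h(\beta,\ell)}R+\log\frac wR+\log(30gSa)+9 .$$
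\end{proposition}

\noindent{\bf Normalizations.} The absolute values $|\cdot|_v$ extend the usual ones on $\QQ$. We rigidify $kL$ at the origin and give it its canonical metrics \cite[9.5]{BG}. We use the following standard facts.

(a) At an archimedean place the sections of $kL$ are theta functions $\vartheta$, of norm $|\vartheta(z)|\exp(-\pi k\|z\|^2/2)$. For any vector $z_0$, the function whose value at $z_0+z$ is $\exp\bigl(\pi k\langle z,z_0\rangle+\pi k\|z_0\|^2/2\bigr)$ is a local generator of $kL$ at $\exp z_0$. Its norm is $\exp(-\pi k\|z\|^2/2)$.

(b) At a finite place, the points with a given reduction on the N\'eron model form an open unit polydisc. Its coordinates $z_1,\dots,z_g$ have orthonormal differentials. By N\'eron's theorem \cite[Ch.~11, \S5]{Lang}, a canonical local height differs from the intersection multiplicity on the N\'eron model by a constant on each component. So on such a polydisc $kL$ has a generator of constant norm. After extending scalars we may take this norm to be $1$.

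(c) A non-zero element $\sigma$ of the fibre of $kL$ at $jP$ satisfies $\sum d_v\log\|\sigma\|_v=-kj^2\hh_L(P)$. A non-zero invariant $g$-form $\omega$ satisfies $\sum d_v\log\|\omega\|_v=-h(A,L)$. Indeed, $h_F$ is defined by the squared norm $2^{-g}\int|\omega\wedge\overline\omega|$. This equals $\chi(A)\|\omega\|_v^2$, because $\chi(A)$ is the covolume of the period lattice.

\begin{lemma}\label{sections}
There is an integer $k_0$ such that, for $k=k_0m^2$, the space $H^0(A,kL)\otimes\overline\QQ$ is spanned by sections with the following property. Their sup norms are bounded independently of $k$ at all places, and are at most $1$ outside the places above a fixed finite set of primes of $\QQ$ and $\infty$.
\end{lemma}

\begin{proof}
Choose $k_0$ so that $k_0L$ is a line bundle, and let $s_0\ne0$ be a section. The section $[m]^*s_0$ of $kL$ has the same sup norms as $s_0$. The theta group of $kL$ acts irreducibly on the sections \cite[\S1]{Mu}. Each of its elements is a scalar times an element of finite order, so the images of $[m]^*s_0$ under the elements of finite order span. Every element multiplies the canonical metric at $v$ by a constant, and this constant is $1$ for an element of finite order.
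\end{proof}

From now on $k=k_0m^2$ tends to infinity through sufficiently divisible values. Let $M(\theta)$ be the number of monomials $z^\alpha y^m$ of weight less than $\theta$. Then $M(\theta)\sim\theta^{g+1}/((g+1)!\,w)$, and $J_k$ has dimension $M=NM(k\tau)$. The mean of each $\alpha_i$ over the monomials of weight less than $k\tau$ is asymptotic to $k\tau/(g+2)=kt$.

By surjectivity we can choose $M$ elements of the form $sX^i$, with $s$ as in Lemma~\ref{sections} and $i\le k\lambda$, whose images form a basis of $J_k$. We call them the {\it columns}, and we let $\Delta\in\bigwedge^MJ_k$ be their exterior product. Below $v$ runs over the places of a field of definition of the columns.

At each $Q_j$ choose a local generator $\sigma$ of $kL$, local parameters $z_1,\dots,z_g$ on $A$, and a series $y'$ that differs from $y$ by terms of degree at least $w$ in $z$. The elements $\sigma z^\alpha y'^m$ of weight less than $k\tau$ form a basis of $J_k$. A change of these choices gives a block triangular change of basis. So the exterior product of the basis depends only on the values of $\sigma$ and $dz_1\wedge\dots\wedge dz_g$ at each point, and it is homogeneous in them of degrees $M(k\tau)$ and $\sum\alpha_1$ respectively. We define $\|\Delta\|_v$ as the absolute value of the determinant of the columns in such a basis, when all these values have norm $1$ at $v$. We put
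$$\delta_v=\frac{\log\|\Delta\|_v}{ktM},\qquad c_v=\max(1,|\beta|_v,\|\ell\|_v).$$
The product formula and (c) give
\begin{equation}\label{lower}
\sum_vd_v\delta_v\ \ge\ -h(A,L)-\frac{S^2\hh_L(P)}{3t}+o(1)\ \ge\ -h(A,L)-\frac S{1800D}+o(1).
\end{equation}
In the next two lemmas the terms $o(1)$ are uniform in $v$. They are absent outside the places above a fixed finite set of places of $\QQ$.

\begin{lemma}\label{all}
(a) If $v$ is archimedean, then
$$\delta_v\le\frac{\log c_v}R+\log(30gSa)+\frac{\pi g}{2t}+o(1).$$
(b) If $v$ lies over the prime $p$, then
$$\delta_v\le\frac{\log c_v}R+\sum_q\frac{\log q}{\max(q,R)}+o(1),$$
where $q$ runs over the powers of $p$ with $1<q<w$.
\end{lemma}

\begin{proof}
For (a) we use orthonormal exponential coordinates and the generators of fact (a). Near $Q_j$ we have $X=j\beta-\ell(z)+y$. Cauchy's inequality on the polydisc $|z_i|\le1$, $|y|\le1$ bounds every entry of the matrix by
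\begin{equation}\label{entry}
(30gSa\,c_v)^{k\lambda}\exp\bigl(\pi kg/2+o(k)\bigr).
\end{equation}
Since $\log M!=o(kM)$, part (a) follows.

For (b) we use the coordinates and generators of fact (b), over a large enough finite extension of $\QQ_p$ with valuation ring $\mathcal O$. We take $y'=X-j\beta+\varphi(z)$, where $\varphi$ is the part of degree less than $w$ of the primitive of $\ell$. The coefficients of the differential $\ell$ are bounded by $\|\ell\|_v$. So a coefficient of degree $i$ of $\varphi$ is bounded by $\|\ell\|_v/|i|_v$. Let $\mathcal R$ be the ring $\mathcal O[[z,y']]$ modulo the terms of weight at least $k\tau$, and let $c$ be a scalar with $|c|_v=c_v$. Sorting the terms of $\varphi$ by the exact power $q$ of $p$ that divides their degree, we find
$$X/c=\varphi_1+\sum_q\varphi_q/q,\qquad\text{with $\varphi_1,\varphi_q\in\mathcal R$ and $\varphi_q$ of weight at least $q$.}$$
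Thus, apart from the sup norm of $s$, every column lies in $c^{k\lambda}$ times the $\mathcal R$-module generated by the products $\prod_q(\varphi_q/q)^{i_q}$ with $0\le i_q\le k\lambda$.

We adjoin the $\varphi_q/q$ one at a time. Let $\mathcal M$ be an $\mathcal R$-stable lattice in $\mathcal R\otimes\QQ$, and put $\mathcal M_i=\sum_{i'\le i}(\varphi_q/q)^{i'}\mathcal M$. The module $\mathcal M_i/\mathcal M_{i-1}$ is killed by $q$. It is a quotient of $(\varphi_q/q)^i\mathcal M$, which is free over $\mathcal O$ of rank at most $M(k\tau-iq)$. Passing from $\mathcal M$ to $\mathcal M_{k\lambda}$ therefore increases the logarithm of the largest absolute value of a determinant by at most
$$\log q\sum_{i=1}^{k\lambda}M(k\tau-iq)\ \le\ (1+o(1))\,M(k\tau)\,\min\Bigl(k\lambda,\frac{k\tau}{(g+2)q}\Bigr)\log q .$$
The minimum equals $kt/\max(q,R)$. Summing over $q$ and over the $N$ points gives (b).
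\end{proof}

\begin{lemma}\label{gain}
If $v$ lies over a place in $\Sigma$, then the bound of Lemma~\ref{all} remains true when $S/9$ is subtracted from it.
\end{lemma}

\begin{proof}
Write $u=u_v$ and $\Lambda=\beta+\ell(u)$. Choose orthonormal coordinates $z=(z_1,z')$ on $t_A$ with $u=(\rho,0)$, taking $\rho>0$ if $v$ is archimedean. Put $\kappa=0$ if $N=S$ and $\kappa=\Lambda/\rho$ if $N<S$. In the second case $\beta=0$ and $Nu$ is a period. This case does not occur at a finite place, where $\exp$ is injective. Let
$$T=X+\ell(z)-\kappa z_1 .$$
We view a linear combination $f$ of the columns as an analytic function of $z$ and $T$. For this we use theta functions if $v$ is archimedean, and the generator of fact (b) at the origin if $v$ is finite. Write
$$f=\sum_{\alpha'}\sum_{m\le k\lambda}f_{\alpha',m}(z_1)\,z'^{\alpha'}T^m .$$
We call $f$ {\it special} if, whenever $|\alpha'|+wm<k(\tau+t/3)$, the function $f_{\alpha',m}$ vanishes to order at least $kt/3$ at the points $j\rho$ with $0\le j<N$. In that case it does so for all $0\le j<S$. Indeed, when $N<S$, translation by $Nu$ fixes $z'$ and $T$ and multiplies $f$ by a nowhere vanishing function of $z_1$.

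The number of linear conditions that define special elements, divided by $M$, tends to
$$\frac{g+1}{3(g+2)}\Bigl(1+\frac1{3(g+2)}\Bigr)^g<\frac{e^{1/3}}3<\frac12 .$$
We change the columns by a unitary matrix, or by an invertible integral matrix if $v$ is finite, so that at least half of them are special. This affects neither $\|\Delta\|_v$ nor (\ref{entry}).

In the exponential coordinates centred at $Q_j$ we have $T=y+\epsilon_j$, where $\epsilon_j=j\Lambda$ if $N=S$ and $\epsilon_j=-\kappa z_1$ if $N<S$. By (\ref{small}) we have $|\epsilon_j|\le e^{-Sw}$ for $|z_1|\le1$. The entry of $f$ in the row $(j,\alpha,m)$ is the coefficient of $z_1^{\alpha_1}$ in
\begin{equation}\label{row}
\psi_j(z_1)\sum_{m'\ge m}\binom{m'}m\epsilon_j^{\,m'-m}f_{\alpha',m'}(j\rho+z_1).
\end{equation}
Here $\psi_j=1$ if $v$ is finite. If $v$ is archimedean, then $\psi_j=\exp(-\pi kj\rho z_1-\pi kj^2\rho^2/2)$, which is bounded by $e^{\pi k/2}$ for $|z_1|\le1$. For special $f$ every term of (\ref{row}) is of one of two kinds. If $w(m'-m)>kt/3$, then $|\epsilon_j|^{m'-m}\le e^{-kSt/3}$. Otherwise $|\alpha'|+wm'<k(\tau+t/3)$, and $f_{\alpha',m'}$ has $kSt/3$ zeroes, counted with multiplicity, among the points $j\rho$.

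Suppose that $v$ is archimedean, and put $r=S\sqrt a$. On the polydisc $|z_1|\le6r$, $|z_i'|\le1$, $|T|\le1$ we have $|X|\le15gSa\,c_v$. Hence all $f_{\alpha',m'}$ are bounded on $|z_1|\le6r$ by
$$(15gSa\,c_v)^{k\lambda}\exp\bigl(\pi k(36r^2+g)/2+o(k)\bigr).$$
The discs $|z_1-j\rho|\le1$ with $j<S$ lie in $|z_1|\le r$. On that disc, the Blaschke factor of the disc $|z_1|\le6r$ with zero $j\rho$ is bounded by $12/37<1/e$. So the terms of the second kind also gain a factor $e^{-kSt/3}$. The binomial coefficients in (\ref{row}) add up to at most $2^{k\lambda+1}$. By Cauchy's inequality the entries of a special column are at most (\ref{entry}) multiplied by
$$\exp\bigl(59kS^2a-kSt/3\bigr)\le\exp(-2kSt/9).$$
Since half of the columns are special, we gain $S/9$.

Suppose that $v$ lies over $p$, and put $r=p^{-1/(p-1)}$. The invariant derivations $\partial/\partial z_i$ preserve the integral power series on the polydisc of fact (b), and $|1/\alpha!|_v\le r^{-|\alpha|}$. Apart from the sup norms of Lemma~\ref{sections}, the function $f_{\alpha',m'}$ is therefore bounded on $|z_1|<r$ by $c_v^{k\lambda}r^{-|\alpha'|}$. The points $j\rho$ lie in the disc $|z_1|\le r/e$, and on this disc each zero gains a factor $1/e$. So the entries in the row $(j,\alpha,m)$ are at most $c_v^{k\lambda}r^{-|\alpha|}e^{\alpha_1}$, with an extra factor $e^{-kSt/3}$ in the special columns. Since $\log(1/r)<1$ we obtain
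$$\delta_v\le\frac{\log c_v}R+g+1-\frac S6+o(1).$$
This suffices, because $g+1\le S/18$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The sum of $\log q/\max(q,R)$ over all prime powers $1<q<w$ is at most $\log(w/R)+8$. Indeed, the primes up to $R$ contribute at most $\log4$ by Chebyshev's bound. The larger primes contribute at most $\log(w/R)+4$ by Mertens' inequality $|\sum_{p\le x}(\log p)/p-\log x|\le2$. The higher powers contribute at most $\sum_p\frac{(2p-1)\log p}{p(p-1)^2}<2.5$. Since $\pi g/2t\le1$, Lemmas~\ref{all} and~\ref{gain} give
$$\sum_vd_v\delta_v\le\frac{h(\beta,\ell)}R+\log(30gSa)+\log\frac wR+9-\frac S{9D}+o(1).$$
We compare this with (\ref{lower}) and let $k$ tend to infinity. The result follows from $\frac19-\frac1{1800}>\frac1{10}$.
\end{proof}

\section{The proof.}

We return to the setting of Theorem~\ref{ab}. In particular $L$ is a line bundle, so that every $\chi(B)$ is a positive integer. For $x\ge1$ we put
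$$\Phi(x)=\max_B\ x^{\dim B}/\chi(B),$$
where $B$ runs over the abelian subvarieties of $A$ over $\overline K$. Then $1\le\Phi(x)\le x^g$. Both theorems of the introduction follow from the next one.

\begin{theorem}\label{main}
Let $u$ be a logarithm of $P\in A(K)$. Let $a\ge\max(1,D\hh_L(P),\|u\|^2)$ and $h_0\ge\max(0,h(A,L))$. Let $S$ be a positive integer and $x=10^4gSa$, and suppose that
\begin{equation}\label{S}
S\ge13D(h_0+7g\log x).
\end{equation}
If $\Lambda=\beta+\ell(u)$ is not zero, then
$$\log|\Lambda|\ge-19gS\bigl(S+50D\,h(\beta,\ell)\bigr)\Phi(x).$$
\end{theorem}

We need three known properties of $h_F$, for which we refer to~\cite{GR}. First, it is additive on products, and an isogeny of degree $\nu$ increases it by at most $\frac12\log\nu$ (Faltings). Second, $h_F(A)\ge-\frac32\dim A$ (Bost). Third, if $\rho$ is the length of the shortest non-zero period at an archimedean place of $K$, then the matrix lemma \cite[Th\'eor\`eme 1.1]{GR}, which rests on work of Autissier, gives
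\begin{equation}\label{matrix}
\rho^{-2}\le14D\max\bigl(1,h_F(A),\log(g!\,\chi(A))\bigr).
\end{equation}

\begin{lemma}\label{quot}
Let $B\ne A$ be an abelian subvariety on which $\ell$ vanishes, and let $\ell'$ be the induced form on $A'=A/B$. There is a rational multiple $L'$ of a symmetric ample line bundle on $A'$ such that

(a) $\chi(B_1/B)=\chi(B_1)/\chi(B)$ for every abelian subvariety $B_1\supset B$;

(b) the projection $A\to A'$ increases neither canonical heights nor norms of tangent vectors;

(c) $h(A',L')\le h(A,L)+\frac12\log\chi(B)+\frac32g$ and $h(\beta,\ell')\le h(\beta,\ell)+2\log\chi(B)$;

(d) at an archimedean place every non-zero period of $A'$ has length at least $\rho/\chi(B)^2$, where $\rho$ is the length of the shortest non-zero period of $A$.
\end{lemma}

\begin{proof}
Let $B^\perp$ be the orthogonal complement of $B$ with respect to $L$. The group $B\cap B^\perp$ lies in the kernel of the polarization of $B$, so its order $\nu$ is at most $\chi(B)^2$. Let $\psi:A'\to B^\perp$ be the isogeny whose composition with the projection is multiplication by $\nu$, and put $L'=\nu^{-2}\psi^*L$. At an archimedean place $L'$ gives the quotient norm on $t_{A'}$. Since $\chi$ is a covolume, (a) follows. Part (b) follows from the orthogonality of $B$ and $B^\perp$ and, at the finite places, from the fact that homomorphisms extend to N\'eron models.

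The isogeny $A\to A'\times A/B^\perp$ has degree $\nu$. Hence $h_F(A')\le h_F(A)+\log\chi(B)+\frac32g$, which together with (a) gives the first inequality of (c). At the archimedean places $\|\ell'\|_v=\|\ell\|_v$. At the finite places $\nu\ell'=\psi^*\ell$ gives $\|\ell'\|_v\le\|\ell\|_v/|\nu|_v$. This proves the second inequality. Finally $\psi$ maps periods to periods and multiplies lengths by $\nu$, which gives (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\ell(u)=0$, then $\Lambda=\beta$ and Liouville's inequality $\log|\beta|\ge-Dh(\beta)$ suffices. So assume that $\ell(u)\ne0$. Write $\Phi=\Phi(x)$ and put
$$t=\lceil600Sa\rceil,\qquad R=1+\lfloor50D\,h(\beta,\ell)/S\rfloor,\qquad w=\lfloor18gRS\Phi\rfloor .$$
Since $w\ge17gRS\Phi$, the number $\lambda=t/R$ satisfies
\begin{equation}\label{w}
w\ge S\Phi,\qquad\lambda w\ge xS\Phi .
\end{equation}
Moreover $S(w+1)\le19gRS^2\Phi$. So it is enough to derive a contradiction from the inequality $|\Lambda|\le e^{-S(w+1)}$.

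For an abelian subvariety $B$, let $N(B)$ be the minimum of $S$ and the order of $(\beta,P)$ in $\Ga\times A/B$. Among the $B$ on which $\ell$ vanishes, choose one for which
$$\frac{x^{\dim B}}{\chi(B)N(B)}$$
is maximal. It exists because the denominators are positive integers, and it is not equal to $A$. Comparison with the zero subvariety gives
\begin{equation}\label{B}
\chi(B)N(B)\le Sx^{\dim B}\le x^g .
\end{equation}
We apply sections 2 and 3 to $A'=A/B$, to $L'$ and $\ell'$, and to the image $Q$ of $(\beta,P)$, over a suitable finite extension $F$ of $K$. Thus $N=N(B)$.

First we check (\ref{hyp}). Let $U$ be $B_1/B$ or $\Ga\times B_1/B$. If $\eta$ vanishes on $U$, then $U=B_1/B$ and $\ell$ vanishes on $B_1$. In this case $N_U=N(B_1)$, and (\ref{hyp}) follows from the maximality of $B$ and Lemma~\ref{quot}(a). For every $B_1\supset B$, the definition of $\Phi$ and (\ref{B}) give
$$\chi(B_1/B)\ \ge\ \frac{x^{\dim B_1}}{\Phi\,\chi(B)}\ \ge\ \frac N{S\Phi}\,x^{\dim B_1/B}.$$
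By (\ref{w}) this implies (\ref{hyp}) when $\eta$ does not vanish on $U$. We have $\tau=(\dim A'+2)t\le1803gSa<x/4$. Therefore Proposition~\ref{surj} gives the surjectivity required in Proposition~\ref{key}.

Next let $\Sigma$ be the set of places of $F$ above the place given by $K\subset\Omega$. Each of them comes from an embedding of $F$ in $\Omega$ over $K$, and we let $u_v$ be the image of $u$ in the corresponding tangent space of $A'$. Then $\ell'(u_v)=\ell(u)\ne0$. By Lemma~\ref{quot}(b) the required bounds on the height and on $\|u_v\|_v$ hold, and (\ref{S}) gives $S\ge36g$. Inequality (\ref{small}) is clear when $N=S$. When $N<S$ we have $\Omega=\CC$, and $Nu_v$ is a non-zero period. Bost's inequality gives $\log\chi(A)\le2h_0+3g$, so (\ref{matrix}) and (\ref{S}) give
$$\rho^{-2}\le28D(h_0+g\log x)\le3S\le x^2 .$$
By Lemma~\ref{quot}(d) and (\ref{B}) we get $\|u_v\|_v\ge x^{-2g-2}\ge e^{-S}$. So (\ref{small}) holds in this case as well.

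We may therefore apply Proposition~\ref{key}. Lemma~\ref{quot}(c) and (\ref{B}) give
$$h(A',L')\le h_0+\tfrac12g\log x+\tfrac32g,\qquad\frac{h(\beta,\ell')}R\le\frac S{50D}+2g\log x .$$
We also have $\log(w/R)\le(g+1)\log x$ and $30gSa\le x$. Since $\log x>9$, we find
$$\frac{2S}{25D}\ \le\ h_0+\bigl(\tfrac72g+2\bigr)\log x+\tfrac32g+9\ \le\ h_0+7g\log x\ \le\ \frac S{13D}.$$
This is false, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ab}]
Take $h_0=gH$ and $S=\lfloor2000gDH\rfloor$. Then $x\le2\cdot10^7g^2DHa$, so that $\log x\le17+2H+\log H\le19H$. Since $13(1+7\cdot19)=1742$, condition (\ref{S}) holds. Theorem~\ref{main} gives
$$\log|\Lambda|\ge-2\cdot10^6g^2D^2H\bigl(40gH+h(\beta,\ell)\bigr)x^g,$$
which implies the stated bound.
\end{proof}

\section{Elliptic curves.}

We obtain Theorem~\ref{ell} by giving the factors of $E_1\times\dots\times E_n$ suitable weights. First we compare the intrinsic heights with the height of an equation.

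\begin{lemma}\label{weier}
Let $E$ be the curve $Y^2=4X^3-g_2X-g_3$ with its principal polarization, and let $\omega=dX/Y$. If $H\ge\max(1,h(1:g_2:g_3))$, then $h_F(E)\le H$ and $h(0,\omega)\le\frac52H$.
\end{lemma}

\begin{proof}
Let $c_4=12g_2$ and $\Delta=g_2^3-27g_3^2$. We claim that at every place
$$\|\omega\|_v^{12}\max(|\Delta|_v,|c_4|_v^3)\ge1 .$$
The left side does not depend on the model. At a finite place a minimal semistable model shows that it equals $1$. At an archimedean place we may assume that the period lattice is spanned by $1$ and a number $\zeta$ with $\operatorname{Im}\zeta\ge\sqrt3/2$. Put $q=e^{2\pi i\zeta}$. Then $\|\omega\|_v^2=\operatorname{Im}\zeta$ and
$$\Delta=(2\pi)^{12}q\prod_{m\ge1}(1-q^m)^{24},\qquad c_4=(2\pi)^4\Bigl(1+240\sum_{m\ge1}\sigma_3(m)q^m\Bigr).$$
If $|q|\ge10^{-4}$, then $|\Delta|\ge\frac12(2\pi)^{12}10^{-4}$. Otherwise $|c_4|\ge\frac12(2\pi)^4$. The claim follows in both cases.

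Consequently
$$\sum_vd_v\log\max(1,\|\omega\|_v^{-1})\le\tfrac1{12}h(1:c_4^3:\Delta)\le\tfrac14H+\tfrac1{12}\log1728\le H .$$
By fact (c) the left side equals $h_F(E)+h(0,\omega)$. Since $h(0,\omega)\ge0$ and $h_F(E)\ge-\frac32$, both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ell}]
Let $a_*=\max a_i$ and $m_i=\lceil a_*/a_i\rceil$, so that $a_*\le m_ia_i\le2a_*$. On $A=E_1\times\dots\times E_n$ take $L=\sum m_iL_i$, where $L_i$ is the pull-back of the divisor $(0)$ of $E_i$. Let $P=(P_i)$, $u=(u_i)$, $\beta=\beta_0$ and $\ell=\sum\beta_i\omega_i$. In the $p$-adic case $\|\omega_i\|\ge1$ by the proof of Lemma~\ref{weier}, so $u$ is a logarithm in our sense. We may take $a=2na_*$. Lemma~\ref{weier} gives
$$h(A,L)=\sum_i\bigl(h_F(E_i)+\tfrac12\log m_i\bigr)\le2nH .$$
The factors $m_i\ge1$ do not increase the norms of the $\omega_i$, so the same lemma gives
$$h(\beta,\ell)\le b+\tfrac52nH+\tfrac12\log n\le b+3nH .$$
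Take $h_0=2nH$ and $S=\lfloor2000nDH\rfloor$. Then $x\le4\cdot10^7n^3DHa_*$, so that $\log x\le18+3H+\log H\le21H$. Since $13(2+7\cdot21)=1937$, condition (\ref{S}) holds.

It remains to bound $\Phi(x)$. Since $L_i^2=0$, an abelian subvariety $B$ of dimension $d$ satisfies
$$\chi(B)=\sum_{\#I=d}\Bigl(\prod_{i\in I}m_i\Bigr)\Bigl(\prod_{i\in I}L_i\cdot B\Bigr).$$
The intersection numbers are non-negative integers, and they are not all zero. So $\chi(B)\ge\prod_{i\in I}m_i$ for some $I$ with $d$ elements. As $x\ge m_i$ for every $i$, we obtain
$$\Phi(x)\le\prod_{i=1}^n\frac x{m_i}\le\bigl(4\cdot10^7n^3DH\bigr)^na_1\cdots a_n .$$
Theorem~\ref{main} now gives
$$\log|\Lambda|\ \ge\ -2\cdot10^6n^2D^2H\,(43nH+b)\,\Phi(x)\ \ge\ -\bigl(4\cdot10^7n^3DH\bigr)^{n+1}D\,(b+3H)\,a_1\cdots a_n .\qedhere$$
\end{proof}

\end{document}
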